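\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Nonconventional moderate deviations via spanning trees]{Nonconventional moderate deviations and concentration inequalities via spanning trees}
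\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hafouta's moderate deviations theorems and concentration inequalities for the sums $S_N=\sum_{n=1}^NF(\xi_n,\xi_{2n},\dots,\xi_{\ell n})$, where $\xi_n$ is a stretched exponentially mixing process. These results rest on a bound of the form $NC^k(k!)^{1+\gamma}$ for the $k$-th cumulant of $S_N$. We obtain it, with the same $\gamma$, from an inequality which controls joint cumulants by covariances and is proved by multiplying together the two closest variables and using induction. Bounded and unbounded functions $F$ are treated at once. The asymptotics of the variance and a Hoeffding type inequality are also proved directly.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Sums of the form $S_N=\sum_{n=1}^NF(\xi_n,\xi_{2n},\dots,\xi_{\ell n})$ are called nonconventional. They count, for example, multiple returns of a process to a set along arithmetic progressions. Their summands are in general not stationary, and the $n$-th one may depend strongly on the $2n$-th even if the $\xi_n$ are independent. Kifer and Varadhan proved a functional central limit theorem for such sums in \cite{KV} and, for independent $\xi_n$, a large deviations theorem in \cite{KV1}; see \cite{book} for further results. For weakly dependent $\xi_n$, Hafouta \cite{Ha} obtained Cram\'er type estimates, a moderate deviation principle and exponential concentration inequalities. The purpose of this paper is to prove these theorems more simply.

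The main step in \cite{Ha} is the estimate $|\Gamma_k(S_N)|\leq NC^k(k!)^{1+\gamma}$ for the cumulants of $S_N$. The difficulty lies in the value of $\gamma$, which determines the range of the moderate deviations. The usual clustering argument (see \cite{ERS} and \cite{Fen}) cuts a $k$-tuple of indexes once, at its widest gap. It pays one factor $k!$ for expanding the joint cumulant and another for counting tuples, and so would give $\gamma+1$ in place of $\gamma$. In \cite{Ha} this loss is avoided by means of a theorem of Gorchakov \cite{Gor}, in a reformulation which refers to its proof, followed by an analysis of the remainder in that theorem. A decoupling lemma and the asymptotics of the variance are imported from \cite{book}.

We replace Gorchakov's theorem and the analysis of its remainder by Theorem \ref{tree}. It bounds a joint cumulant by a sum over spanning trees, in which each tree carries the weight of its weakest edge. The proof is an induction on the number of variables: multiplying two variables contracts an edge, and the correction terms delete that edge. Cayley's formula then gives the right power of $k!$. The only input is a covariance estimate, which we get from a single coupling. The same coupling yields the mean and the variance of $S_N$. Beyond textbook facts we quote one result, the lemma of Rudzkis, Saulis and Statulevi\v{c}ius on the tails of a single random variable with small cumulants (Lemma \ref{RSS}). As in \cite{Ha}, it enters only at the last step, and we need it only for Theorem \ref{moddev}.

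Several ingredients come from earlier work. For bounded variables with a dependency graph, the bound in Theorem \ref{tree} is due to F\'eray, M\'eliot and Nikeghbali \cite[Chapter 9]{FMN}; see also \cite{DJS}. The identity behind our induction is the simplest case of the Leonov--Shiryaev formula \cite{LS}. That formula is used together with weighted spanning trees in F\'eray's theory of weighted dependency graphs \cite{Fer}, where the weights are multiplied along the tree and bounds on cumulants of all orders are part of the definition. The plan of using cumulants and the distance $\rho$ between indexes are taken from \cite{Ha} and \cite{book}. Making separated blocks independent in total variation goes back to \cite{VR}, the grouping of covariances along the lines $in-jm=\mathrm{const}$ to \cite{KV}, and the passage from cumulants to concentration to \cite{BR}. Section \ref{sec4} applies the standard Doob martingale argument for mixing sequences, as in \cite{Rio} and \cite{KR}. Chazottes \cite[Section 6.4]{Cha} noted that general concentration inequalities apply to nonconventional averages.

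\section{Preliminaries and main results}\label{sec2}

We work in the setting of \cite{Ha}. Let $\xi_n$, $n\geq0$, be random vectors in $\bbR^\wp$ on a probability space $(\Omega,\cF,P)$, and let $\cF_{k,l}\subset\cF$, $-\infty\leq k\leq l\leq\infty$, be $\sigma$-algebras which increase with the interval $[k,l]$. Put
\[
\phi(n)=\sup\{|P(B|A)-P(B)|:\ k\in\mathbb Z,\ A\in\cF_{-\infty,k},\ P(A)>0,\ B\in\cF_{k+n,\infty}\}
\]
and
\[
\xi_{n,r}=\bbE[\xi_n|\cF_{n-r,n+r}],\qquad \beta_q(r)=\sup_n\|\xi_n-\xi_{n,r}\|_q,\quad 0<q\leq\infty.
\]
All the $\xi_n$ have the same law $\mu$, and
\begin{equation}\label{pairs}
\text{the law of $(\xi_n,\xi_m)$ is a measure $\mu_{m-n}$ depending only on $m-n$.}
\end{equation}
Condition \eqref{pairs} will be used only in Theorems \ref{moddev} and \ref{var}.

The function $F:(\bbR^\wp)^\ell\to\bbR$ satisfies, for some $K\geq1$, $\kappa\in(0,1]$ and an integer $\lambda\geq0$,
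\begin{align}
|F(x)-F(z)|&\leq K\Big(1+\sum_{j=1}^\ell(|x_j|^\lambda+|z_j|^\lambda)\Big)\sum_{j=1}^\ell|x_j-z_j|^\kappa,\label{hold}\\
|F(x)|&\leq K\Big(1+\sum_{j=1}^\ell|x_j|^\lambda\Big).\label{growth}
\end{align}
It is centered so that $\bar F:=\int F\,d\mu^{\otimes\ell}=0$. We write
\[
X_n=F(\xi_n,\xi_{2n},\dots,\xi_{\ell n}),\quad S_N=\sum_{n=1}^NX_n,\quad \bar S_N=S_N-\bbE S_N,\quad v_N^2=\Var(S_N).
\]

\begin{assumption}\label{ass}
There are $a,d,\eta>0$ such that $\phi(n)+\beta_\kappa^\kappa(n)\leq de^{-an^\eta}$ for all $n\geq1$. If $\lambda>0$, there are also $M,\zeta>0$ such that $\bbE|\xi_1|^k\leq M^k(k!)^\zeta$ for all $k\in\bbN$.
\end{assumption}

Since $\beta_\kappa\leq\beta_\infty$, this covers both Assumptions 2.1 and 2.2 of \cite{Ha}. Set
\[
\gamma=\frac1\eta+\lambda\zeta,
\]
where $\lambda\zeta=0$ if $\lambda=0$. Unless stated otherwise, $c,C,c_1,C_0$, etc.\ are positive constants depending only on $K,\ell,\kappa,\lambda$ and the parameters in Assumption \ref{ass}. The values of $c$ and $C$ may change from line to line.

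We begin with the Bernstein type inequality, which is Theorem 2.3 of \cite{Ha}.

\begin{theorem}\label{conc}
Under Assumption \ref{ass}, for all $N\geq1$ and $x>0$,
\begin{equation}\label{conc1}
P(\bar S_N\geq x)\leq\exp\Big(-c\min\big(x^2/N,\ x^{\frac1{1+\gamma}}\big)\Big).
\end{equation}
Consequently,
\begin{equation}\label{conc2}
P(N^{-\frac12}\bar S_N\geq x)\leq\exp\bigg(-\frac{x^2}{2\big(c_1+c_2xN^{-\frac1{2+4\gamma}}\big)^{\frac{1+2\gamma}{1+\gamma}}}\bigg).
\end{equation}
\end{theorem}

For bounded $F$ there is also a Hoeffding type inequality, Theorem 2.4 of \cite{Ha}, which does not need Assumption \ref{ass}.

\begin{theorem}\label{hoef}
Let $\lambda=0$ and $\varphi:=\sum_{n\geq0}\phi(n)<\infty$. For integers $N\geq1$ and $r\geq0$ put $\delta_1=K(\varphi+r+1)$ and $\delta_2=KN\beta_\infty^\kappa(r)+\delta_1$. There is $B>0$, depending only on $\ell$, such that for all $t,x>0$,
\[
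\bbE e^{tS_N}\leq e^{Bt^2N\delta_1^2+Bt\delta_2}\quad\text{and}\quad P(S_N\geq x+B\delta_2)\leq e^{-x^2/(4BN\delta_1^2)}.
\]
\end{theorem}

Next comes the moderate deviations theorem, Theorem 2.6 of \cite{Ha}. We denote the standard normal distribution function by $\Phi$.

\begin{theorem}\label{moddev}
Under Assumption \ref{ass} the limit $D^2=\lim_{N\to\infty}\frac1N\bbE S_N^2$ exists. Suppose that $D>0$. Then there are $c_3,c_4,c_5>0$, which may depend also on $D$, such that for $N\geq c_3$ we have $v_N>0$, and $Z_N=\bar S_N/v_N$ satisfies
\begin{equation}\label{cramer}
\Big|\ln\frac{P(\pm Z_N\geq x)}{1-\Phi(x)}\Big|\leq c_5(1+x^3)N^{-\frac1{2+4\gamma}},\qquad 0\leq x<c_4N^{\frac1{2+4\gamma}}.
\end{equation}
If moreover $a_N\to\infty$ and $a_NN^{-\frac1{2+4\gamma}}\to0$, then $W_N=S_N/(Da_N\sqrt N)$ obeys the moderate deviation principle with speed $a_N^2$ and rate function $x^2/2$. That is, for every Borel set $E\subset\bbR$,
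\[
-\inf_{x\in E^\circ}\frac{x^2}2\leq\liminf_{N\to\infty}\frac{\ln P(W_N\in E)}{a_N^2}\leq\limsup_{N\to\infty}\frac{\ln P(W_N\in E)}{a_N^2}\leq-\inf_{x\in\bar E}\frac{x^2}2.
\]
\end{theorem}

\begin{remark}
Our statements correct three slips in the arXiv text of \cite{Ha}. First, \eqref{conc2} appears there without the factor $N^{-1/2}$. The left side would then tend to $\frac12$ for every fixed $x$ when $D>0$. Second, the dependence on $D$ in \eqref{cramer} is not listed there. It is needed: for sums of centered independent Bernoulli variables with parameter $p$ we have $P(Z_N\geq0)\leq Np$, and $p$ may be arbitrarily small. Third, the bound on $\bbE e^{tS_N}$ is printed with $\delta_1$ in place of $\delta_1^2$. The square is forced by scaling $F$, and it is present in the proof and in the tail bound given there.
\end{remark}

Theorems \ref{conc} and \ref{moddev} will be deduced from the next two results.

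\begin{theorem}\label{var}
Under Assumption \ref{ass} there is $D\geq0$ such that $|\bbE S_N|\leq C$ and $|v_N^2-D^2N|\leq C$ for all $N\geq1$.
\end{theorem}

The joint cumulant $\Gamma(Y_1,\dots,Y_k)$ of real random variables with all moments finite is the coefficient of $t_1\cdots t_k$ in the formal power series $\ln\bbE e^{t_1Y_1+\dots+t_kY_k}$. It is symmetric and multilinear. The $k$-th cumulant of $W$ is $\Gamma_k(W)=\Gamma(W,\dots,W)$, and for $k\geq2$ it does not change when a constant is added to $W$.

\begin{theorem}\label{cum}
Under Assumption \ref{ass} there is $C_0\geq1$ such that
\[
|\Gamma_k(\bar S_N)|\leq NC_0^k(k!)^{1+\gamma}\qquad\text{for all }N\geq1,\ k\geq2.
\]
\end{theorem}

As $C_0^k\leq(C_0^3)^{k-2}$ for $k\geq3$, this contains Theorem 2.8 of \cite{Ha}.

Mixing will be used only in the following form. Write $\cL$ for a law and $\|\nu-\nu'\|=\sup_E|\nu(E)-\nu'(E)|$. If $U$ and $V$ are random vectors, measurable with respect to $\cF_{-\infty,k}$ and $\cF_{k+n,\infty}$ respectively, then
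\begin{equation}\label{tv}
\|\cL(V|U)-\cL(V)\|\leq\phi(n)\ \text{ a.s.},\qquad \|\cL(U,V)-\cL(U)\otimes\cL(V)\|\leq\phi(n).
\end{equation}
Indeed, the definition of $\phi$ gives $|P(V\in E|U)-P(V\in E)|\leq\phi(n)$ a.s.\ for each Borel set $E$, and it suffices to let $E$ run over a countable generating algebra. The second bound follows from the first by integration.

\section{Moderate deviations and concentration via spanning trees}\label{sec3}

\subsection{General estimates of joint cumulants}

Let $Y_i$, $i\in I$, be a finite nonempty family of real random variables with all moments finite. For nonempty $A\subset I$ write $Y_A=\prod_{i\in A}Y_i$ and $\Gamma(A)=\Gamma(Y_i:i\in A)$. Let $w_{ij}=w_{ji}\in[0,1]$ be weights on the pairs of elements of $I$. For a tree $T$ with vertices in $I$, let $w(T)$ be the \emph{smallest} weight of an edge of $T$, with $w(T)=1$ if $T$ has no edges.

\begin{theorem}\label{tree}
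Suppose that
\begin{equation}\label{hyp}
|\bbE Y_A|\leq1\quad\text{and}\quad|\Cov(Y_A,Y_B)|\leq\max_{i\in A,\,j\in B}w_{ij},
\end{equation}
the first for all nonempty $A\subset I$ and the second for all disjoint nonempty $A,B\subset I$. Then
\[
|\Gamma(I)|\leq2^{|I|-1}\sum_Tw(T),
\]
where $T$ runs over the trees with vertex set $I$.
\end{theorem}

\begin{proof}
We use induction on $k=|I|$. For $k\leq2$ the claim follows from \eqref{hyp}. Let $k\geq3$, choose a pair $e=\{u,v\}$ of largest weight, and put $R=I\setminus e$. Then
\begin{equation}\label{merge}
\Gamma(I)=\Gamma(Y_uY_v,\ Y_j:j\in R)-\sum_{\substack{A\sqcup B=I\\ u\in A,\ v\in B}}\Gamma(A)\Gamma(B).
\end{equation}
To see this, consider the formal series $\langle Z\rangle=\bbE[Ze^{\sum_{j\in R}t_jY_j}]/\bbE e^{\sum_{j\in R}t_jY_j}$. For $J\subset R$ its coefficient of $\prod_{j\in J}t_j$ is $\Gamma(Z,\ Y_j:j\in J)$. Differentiating $\ln\bbE e^{\sum_{i\in I}t_iY_i}$ in $t_u$ and $t_v$ at $t_u=t_v=0$ gives $\langle Y_uY_v\rangle-\langle Y_u\rangle\langle Y_v\rangle$, and taking the coefficient of $\prod_{j\in R}t_j$ gives \eqref{merge}.

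Let $\Sigma$ be the sum of $w(T)$ over the trees on $I$ which contain $e$. Such a tree has other edges, none heavier than $e$, so $e$ may be ignored in computing $w(T)$. It suffices to bound each of the two terms on the right of \eqref{merge} by $2^{k-2}\Sigma$ in absolute value.

For the first term, merge $u$ and $v$ into one index $*$, with $Y_*=Y_uY_v$ and $w_{*j}=\max(w_{uj},w_{vj})$. The new family of $k-1$ variables satisfies \eqref{hyp}. Given a tree on $R\cup\{*\}$, expand $*$ into the edge $e$ and attach each neighbour $j$ of $*$ to an endpoint of $e$ which attains $w_{*j}$. The result is a tree on $I$ of the same weight, and contracting $e$ recovers the original tree. So the induction hypothesis gives the bound $2^{k-2}\Sigma$.

For the second term, deleting $e$ is a bijection from the trees $T$ containing $e$ to the pairs of trees $T_A,T_B$ on complementary sets $A\ni u$ and $B\ni v$. Moreover,
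\[
w(T_A)w(T_B)\leq\min\big(w(T_A),w(T_B)\big)=w(T).
\]
Since $2^{|A|-1}2^{|B|-1}=2^{k-2}$, the induction hypothesis again gives $2^{k-2}\Sigma$.
\end{proof}

\begin{corollary}\label{sum}
Let $V$ be a finite set and $\rho:V\times V\to\{0,1,2,\dots\}$ a symmetric function such that $|\{m:\rho(n,m)\leq s\}|\leq\theta(s+1)$ for all $n\in V$ and $s\geq0$. Fix $k\geq2$ and $L,b,\eta>0$. Let $X_n$, $n\in V$, be random variables such that, for every $(n_1,\dots,n_k)\in V^k$, the family $Y_i=X_{n_i}/L$ satisfies the hypotheses of Theorem \ref{tree} with $w_{ij}=e^{-b\rho(n_i,n_j)^\eta}$. Then
\[
\Big|\Gamma_k\Big(\sum_{n\in V}X_n\Big)\Big|\leq|V|\big(CLk^{1+\frac1\eta}\big)^k,
\]
where $C$ depends only on $\theta,b$ and $\eta$.
\end{corollary}

\begin{proof}
There are $k^{k-2}$ trees on $\{1,\dots,k\}$. Fix one of them, $T$. Its weight is $e^{-bs^\eta}$, where $s=\max_{\{i,j\}\in T}\rho(n_i,n_j)$. Choosing the $n_i$ one at a time along $T$, we see that at most $|V|(\theta(s+1))^{k-1}$ tuples give a prescribed value of $s$. By multilinearity and Theorem \ref{tree},
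\[
\Big|\Gamma_k\Big(\sum_{n\in V}X_n\Big)\Big|\leq(2L)^kk^{k-2}|V|\sum_{s\geq0}(\theta(s+1))^{k-1}e^{-bs^\eta}.
\]
The series is at most $C^kk^{k/\eta}$, because $s^ke^{-bs^\eta/2}\leq(2k/(b\eta))^{k/\eta}$ for all $s\geq0$ and $\sum_se^{-bs^\eta/2}<\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{cum}}

Let a finite set $\cT\subset\bbN$ be cut into consecutive blocks $\cT_1,\cT_2,\dots$ with $\min\cT_{i+1}-\max\cT_i\geq s$, where $s>0$. The corresponding \emph{$s$-decoupling} is a random vector $\xi^*=(\xi_t^*)_{t\in\cT}$ whose blocks $(\xi_t^*)_{t\in\cT_i}$ are independent and are distributed as $(\xi_t)_{t\in\cT_i}$. We write $X_n^*=F(\xi_n^*,\dots,\xi_{\ell n}^*)$.

\begin{lemma}\label{dec}
There are constants $b,C_1>0$ such that the following holds with $\ve(s)=e^{-bs^\eta}$ and $L_p=C_1p^{\lambda\zeta}$. Let $n_1,\dots,n_p\in\bbN$, not necessarily distinct, and let $\xi^*$ be an $s$-decoupling on a set $\cT$ containing all the times $jn_i$, $j\leq\ell$, $i\leq p$. Then $\bbE\prod_i|X_{n_i}|$ and $\bbE\prod_i|X_{n_i}^*|$ are at most $L_p^p$, and
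\[
\Big|\bbE\prod_{i=1}^pX_{n_i}-\bbE\prod_{i=1}^pX_{n_i}^*\Big|\leq L_p^p\,\ve(s).
\]
\end{lemma}

\begin{proof}
Discarding the other times, we may assume that $|\cT|\leq\ell p$. On $(\bbR^\wp)^\cT$ take the metric $\dist(x,z)=\min(1,\sum_t|x_t-z_t|^\kappa)$. Let $\cW$ be the associated Kantorovich metric on laws, that is, the minimum of $\bbE\dist$ over all couplings. Since $\dist\leq1$, it is dominated by the total variation distance.

Let $s\geq3$ and $r=\lfloor s/3\rfloor\geq s/6$. We pass from $\xi=(\xi_t)_{t\in\cT}$ to $\xi^*$ in three steps: replace each $\xi_t$ by $\xi_{t,r}$, make the blocks independent, and undo the replacement within each block. The first and third steps each cost at most $\ell p\beta_\kappa^\kappa(r)$ in $\cW$. Since $s-2r\geq r$, the second costs at most $\ell p\phi(r)$, by \eqref{tv} applied at each gap. Hence, with $b=6^{-\eta}a/2$, we can couple $\xi$ and $\xi^*$ so that
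\begin{equation}\label{coupling}
\bbE\dist(\xi,\xi^*)^2\leq\bbE\dist(\xi,\xi^*)\leq Cp\,\ve(s)^2.
\end{equation}
For $s<3$ any coupling satisfies \eqref{coupling}, after increasing $C$.

Put $H_i=2K\big(1+\sum_{j=1}^\ell(|\xi_{jn_i}|^\lambda+|\xi_{jn_i}^*|^\lambda)\big)$. By \eqref{hold} and \eqref{growth},
\[
|X_{n_i}|\leq H_i,\qquad|X_{n_i}^*|\leq H_i,\qquad|X_{n_i}-X_{n_i}^*|\leq H_i\dist(\xi,\xi^*).
\]
All $\xi_t$ and $\xi_t^*$ have the law $\mu$, so $\|H_i\|_{2p}\leq Cp^{\lambda\zeta}$ by Assumption \ref{ass}. H\"older's inequality gives $\|\prod_iH_i\|_2\leq(Cp^{\lambda\zeta})^p$, which proves the two moment bounds. Changing one factor at a time and using the Cauchy--Schwarz inequality, we get
\[
\bbE\Big|\prod_iX_{n_i}-\prod_iX_{n_i}^*\Big|\leq p\,\bbE\Big[\dist(\xi,\xi^*)\prod_iH_i\Big]\leq Cp^{3/2}\ve(s)(Cp^{\lambda\zeta})^p.
\]
As $p^{3/2}\leq2^p$, the lemma follows for large enough $C_1$.
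\end{proof}

We now apply Corollary \ref{sum} with $V=\{1,\dots,N\}$, $L=2L_k$ and
\[
\rho(n,m)=\min_{1\leq i,j\leq\ell}|in-jm|.
\]
For each $n$, at most $\ell^2(2s+1)$ integers $m$ satisfy $\rho(n,m)\leq s$, so we may take $\theta=2\ell^2$.

It remains to check \eqref{hyp} for $Y_i=X_{n_i}/(2L_k)$. Lemma \ref{dec} gives $|\bbE Y_A|\leq2^{-|A|}$. Let $A,B$ be disjoint and nonempty, and let $s=\min_{i\in A,j\in B}\rho(n_i,n_j)$. We claim that
\begin{equation}\label{cov}
|\Cov(Y_A,Y_B)|\leq3\cdot2^{-|A|-|B|}\ve(s)\leq\ve(s).
\end{equation}
For $s=0$ this follows from the bound on the expectations. For $s\geq1$, cut the set of times $\{jn_i:i\in A\cup B,\ j\leq\ell\}$ at every gap of length at least $s$. Neighbouring times within a block differ by less than $s$, so no block contains both a time coming from $A$ and a time coming from $B$. In the corresponding decoupling, $Y_A^*$ and $Y_B^*$ are therefore independent, that is, $\bbE Y_{A\cup B}^*-\bbE Y_A^*\,\bbE Y_B^*=0$. Applying Lemma \ref{dec} to each of these three expectations gives \eqref{cov}.

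Corollary \ref{sum} now yields $|\Gamma_k(S_N)|\leq N(Ck^{1+\gamma})^k$. Since $k^k\leq e^kk!$, Theorem \ref{cum} is proved. \qed

\subsection{Proof of Theorem \ref{var}}

Taking the times $n,2n,\dots,\ell n$ as separate blocks gives an $n$-decoupling with $\bbE X_n^*=\bar F=0$. Thus $|\bbE X_n|\leq C\ve(n)$ by Lemma \ref{dec}, and so $|\bbE S_N|\leq C$.

We have $v_N^2=\sum_{n\leq N}h(n)$, where $h(n)=\Var(X_n)+2\sum_{m<n}\Cov(X_n,X_m)$. We claim that $h$ is nearly periodic, with period $Q=\ell!$:
\begin{equation}\label{period}
|h(n+Q)-h(n)|\leq Cn\,\ve(s),\qquad\text{where }s=n/(3\ell^3).
\end{equation}
Put $n'=n+Q$, and let $q$ run over the fractions $i/j$ with $1\leq i\leq j\leq\ell$. If $m\leq n$ is farther than $s$ from all the points $qn$, then $\rho(n,m)>s$, and the $m$-th term of $h(n)$ is $O(\ve(s))$ by \eqref{cov}. The same is true with $n'$ in place of $n$ and the same $s$. Distinct fractions with denominators at most $\ell$ differ by at least $\ell^{-2}$. Hence each remaining $m$ is uniquely of the form $m=qn+u$ with $|u|\leq s$, and $m\mapsto m'=qn'+u=m+qQ$ matches the remaining terms of $h(n)$ with those of $h(n')$, sending $n$ to $n'$.

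For such an $m$ consider the times $in$ and $jm$, $1\leq i,j\leq\ell$. If $i/j=q$, then $jm-in=ju$, which is at most $\ell s$ in absolute value. Any other two of these times differ by at least $n\ell^{-2}-s\geq2\ell s$. So the pairs $\{in,jm\}$ with $i/j=q$ and the remaining single times are the blocks of an $s$-decoupling. By \eqref{pairs} these blocks have the laws $\mu_{ju}$ and $\mu$, and hence the law of $(X_n^*,X_m^*)$ depends only on $q$ and $u$. The same reasoning applies to $(n',m')$, with the same $q$ and $u$. Lemma \ref{dec} therefore gives $|\Cov(X_n,X_m)-\Cov(X_{n'},X_{m'})|\leq C\ve(s)$, and \eqref{period} follows.

By \eqref{period}, the $Q$-periodic limit $g(n)=\lim_{j\to\infty}h(n+jQ)$ exists and
\[
\sum_{n\geq1}|h(n)-g(n)|\leq C\sum_{n\geq1}n^2\ve\big(n/(3\ell^3)\big)\leq C.
\]
Also $|g|\leq C$, because $|h(n)|\leq C$ for $n\leq Q$. Thus $|v_N^2-D^2N|\leq C$, where $D^2$ is the average of $g$ over a period. \qed

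\subsection{Proof of Theorems \ref{conc} and \ref{moddev}}

What remains is the usual method of cumulants. Let $p\geq2$ be even. The number $\bbE\bar S_N^p/p!$ is the coefficient of $z^p$ in $\exp\big(\sum_{k=2}^p\Gamma_k(\bar S_N)z^k/k!\big)$. So, by Theorem \ref{cum}, for every $t>0$,
\[
\bbE\bar S_N^p\leq p!\,t^{-p}\exp\Big(N\sum_{k=2}^p(C_0t)^k(k!)^\gamma\Big).
\]
Take $1/t=2C_0(\sqrt{N/p}+p^\gamma)$. Since $k!\leq2p^{k-2}$, the exponent is at most $2^{1+\gamma}N(C_0t)^2\leq2^\gamma p$. Hence
\[
\|\bar S_N\|_p\leq C\big(\sqrt{Np}+p^{1+\gamma}\big).
\]
Let $y=c\min(x^2/N,x^{1/(1+\gamma)})$, with $c$ so small that $yv_N^2\leq x^2$ and $\|\bar S_N\|_p\leq x/e$ for all even $p\in[2,y]$. If $y\geq2$, Markov's inequality with an even $p\in[y/2,y]$ gives $P(\bar S_N\geq x)\leq e^{-y/2}$. If $y<2$, Cantelli's inequality gives
\[
P(\bar S_N\geq x)\leq\frac{v_N^2}{v_N^2+x^2}\leq\frac1{1+y}\leq e^{-y/2}.
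\]
This proves \eqref{conc1}. Replacing $x$ by $x\sqrt N$ we obtain \eqref{conc2}, because
\[
\min\big(x^2,(x\sqrt N)^{\frac1{1+\gamma}}\big)=x^2\max\big(1,xN^{-\frac1{2+4\gamma}}\big)^{-\frac{1+2\gamma}{1+\gamma}}.
\]
Theorem \ref{conc} is proved.

For Theorem \ref{moddev} we use the following result of \cite{RSS}. It is the logarithmic form of \cite[Lemma 2.3]{SS}; see also \cite[Theorem 2.3]{DJS}.

\begin{lemma}\label{RSS}
For each $\gamma>0$ there are $\Delta_0,c,C>0$, depending only on $\gamma$, with the following property. If $\bbE Z=0$, $\bbE Z^2=1$, $\Delta\geq\Delta_0$ and $|\Gamma_k(Z)|\leq(k!)^{1+\gamma}\Delta^{2-k}$ for all $k\geq3$, then
\[
\Big|\ln\frac{P(Z\geq x)}{1-\Phi(x)}\Big|\leq C(1+x^3)\Delta^{-\frac1{1+2\gamma}}\quad\text{for }0\leq x\leq c\Delta^{\frac1{1+2\gamma}}.
\]
\end{lemma}

Theorem \ref{var} shows that $\frac1N\bbE S_N^2\to D^2$. If $D>0$, it also gives $v_N^2\geq D^2N/2$ for $N\geq2C/D^2$. For these $N$, Theorem \ref{cum} shows that $\pm Z_N$ satisfy the cumulant condition of Lemma \ref{RSS} with $\Delta=\sqrt N\max(1,\sqrt2\,C_0/D)^{-3}$. This proves \eqref{cramer}.

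Finally, fix $t>0$ and a sign. By Theorem \ref{var}, $\{\pm W_N\geq t\}=\{\pm Z_N\geq x_N\}$ with $x_N\sim ta_N$. At $x=x_N$ the right side of \eqref{cramer} is $o(a_N^2)$, and so
\[
a_N^{-2}\ln P(\pm W_N\geq t)\to-t^2/2.
\]
A set at distance $t$ from the origin lies in $\{|x|\geq t\}$, which gives the upper bound of the moderate deviation principle. Subtracting two tails, we get the same limit for $P(t\leq\pm W_N<t')$ whenever $t'>t$. This and the continuity of $x^2/2$ give the lower bound. \qed

\section{Exponential inequalities via the Doob martingale: proof of Theorem \ref{hoef}}\label{sec4}

In this section $B$ denotes constants depending only on $\ell$. Put $X_{n,r}=F(\xi_{n,r},\dots,\xi_{\ell n,r})$ and $S=\sum_{n\leq N}X_{n,r}$, so that $|S_N-S|\leq B\delta_2$ a.s.\ by \eqref{hold}. Let $\psi(u)=1$ for $0\leq u\leq2r$ and $\psi(u)=\phi(u-2r)$ for $u>2r$. Then $\sum_{u\geq0}\psi(u)\leq2r+1+\varphi$.

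By \eqref{tv}, the law of $(\xi_{n,r},\dots,\xi_{\ell n,r})$ is within $\ell\psi(n)$ of the product of its marginals. By \eqref{hold}, the integral of $F$ against this product is within $BK\beta_\infty^\kappa(r)$ of $\bar F=0$. Summing over $n$ gives $|\bbE S|\leq B\delta_2$.

Let $\cG_m=\sigma(\xi_{1,r},\dots,\xi_{m,r})$, with $\cG_0$ trivial, and consider the difference $\bbE[X_{n,r}|\cG_m]-\bbE[X_{n,r}|\cG_{m-1}]$. It vanishes if $\ell n<m$. Otherwise let $j$ be the least index with $jn\geq m$. The vector $(\xi_{in,r})_{i<j}$ is $\cG_{m-1}$-measurable. By \eqref{tv}, the conditional laws of $(\xi_{in,r})_{i\geq j}$ given $\cG_m$ and given $\cG_{m-1}$ are both within $\psi(jn-m)$ of its law. So the difference is at most $4\psi(jn-m)\sup|F|$ in absolute value. Summing over $n$, we get
\[
\big|\bbE[S|\cG_m]-\bbE[S|\cG_{m-1}]\big|\leq4\ell\sup|F|\sum_{u\geq0}\psi(u)\leq B\delta_1.
\]
Since $S$ is $\cG_{\ell N}$-measurable, the Hoeffding--Azuma inequality gives $\bbE e^{t(S-\bbE S)}\leq e^{\ell N(Bt\delta_1)^2/2}$. This proves the first bound in Theorem \ref{hoef}. The second follows from it by Markov's inequality with $t=x/(2BN\delta_1^2)$. \qed

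\section{Nonlinear indexes and other extensions}\label{sec5}

Three variants considered in \cite{Ha} require only small changes.

\subsection{Nonlinear indexes}
Replace the times $jn$ by $q_j(n)$, where each $q_j:\bbN\to\bbN$ takes every value at most $J$ times. This holds for some $J$ if the $q_j$ are eventually strictly increasing. With $\rho(n,m)=\min_{i,j}|q_i(n)-q_j(m)|$ we may take $\theta=2J\ell^2$ in Corollary \ref{sum}. In Lemma \ref{dec} we multiply $H_i$ by $\ell$, to allow for coinciding times. So Theorems \ref{cum} and \ref{conc} remain true, with constants depending also on $J$. Estimate \eqref{cramer} and the moderate deviation principle for $Z_N/a_N$ follow whenever $v_N^2/N$ has a positive limit. As in \cite{Ha}, we refer to \cite{KV} and \cite{HK} for the existence of this limit for nonlinear $q_j$.

\subsection{Borel functions}
Suppose that $\beta_q(r_0)=0$ for some $q$ and $r_0$, so that $\xi_{t,r}=\xi_t$ a.s.\ for $r\geq r_0$. For $s\geq3\max(r_0,1)$ only the second of the three steps in the proof of Lemma \ref{dec} is then needed. A maximal coupling gives \eqref{coupling} with the indicator of $\{\xi\neq\xi^*\}$ in place of $\dist(\xi,\xi^*)$, and \eqref{hold} is not used. Hence Theorems \ref{conc}, \ref{moddev}, \ref{var} and \ref{cum} hold for every Borel $F$ satisfying \eqref{growth}, with constants depending also on $r_0$. Likewise, the proof of Theorem \ref{hoef} with $r=r_0$ uses no continuity.

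\subsection{Product functions}
Let $F=\prod_jf_j(x_j)$, not necessarily centered, with bounded $\kappa$-H\"older functions $f_j$. Suppose that Assumption \ref{ass} holds with the strong mixing coefficient $\alpha(n)$ in place of $\phi(n)$. Now $\prod_iX_{n_i}$ is a product of bounded functions of the separate blocks. In the three steps of Lemma \ref{dec} we compare the expectations of this product directly, using $|\Cov(U,V)|\leq4\|U\|_\infty\|V\|_\infty\alpha(r)$ at each gap. The total error is at most $C^p(\beta_\kappa^\kappa(r)+\alpha(r))$, where $C$ depends on $\ell$ and the H\"older norms of the $f_j$. So the lemma still holds, and Theorems \ref{conc}, \ref{moddev}, \ref{var} and \ref{cum} follow for $F-\bar F$.

\end{document}
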